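\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A nearly uniform $L^1$ model for triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The flip distance between triangulations of a surface has a linear relaxation whose translation lengths measure the hyperbolic volumes of mapping tori. We show that, for every surface with boundary, this metric embeds in $L^1$ with distortion $O(\log n)$, where $n$ is the number of triangles. We also give a closed formula for the metric that is correct up to the same factor. The implied constants do not depend on the surface.
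\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. Mark finitely many points of $\partial\Sigma$, at least one on each component. A \emph{triangulation} of $\Sigma$ has the marked points as its vertices and is considered up to isotopy. All triangulations have the same number $n$ of triangles, and we assume $n\ge2$. In genus $g$ with one marked point, $n=4g-1$.

Let $\Gamma=\pi_1(\Sigma)$, and let $P$ be the set of marked points of the universal cover. Let $\Ch_k$ be the space of real alternating $k$--chains with vertices in $P$, modulo $\Gamma$, with its $\ell^1$ norm. The triangles of a triangulation $T$ add up to a chain $[T]\in\Ch_2$. The \emph{filling distance} is
\[
 d(T,T')=\Fill\big([T]-[T']\big),
 \qquad\text{where}\qquad
 \Fill(z)=\inf\big\{\norm{c} : c\in\Ch_3,\ \partial c=z\big\}.
\]
A diagonal flip adds the boundary of one tetrahedron, so $d$ is the relaxation of flip distance to real coefficients. The volume arguments of Sleator, Tarjan and Thurston \cite{STT88} are lower bounds for $d$. A pseudo-Anosov map translates by the hyperbolic volume of its mapping torus divided by $v_3$, the volume of the regular ideal tetrahedron (Proposition~\ref{Prop:Torus}).

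Following a remark of Thurston and the encodings of \cite{STT92}, Rafi and Tao \cite{RT14} proved that balls in the flip graph, and in the mapping class group with the Lickorish generators, grow at a rate bounded independently of the surface. A growth bound shows that most pairs of points are far apart, but it says nothing about a given pair. For a given pair one uses the distance formula of Masur and Minsky \cite{MM00}, or the embeddings in products of trees derived from it. There the constants depend on the surface. We show that, for the filling distance, this finer structure is also uniform, apart from one logarithm.

\begin{introthm}\label{Thm:Embed}
There is a universal constant $C$ with the following property. For every $\Sigma$ there is a map $\Psi$ from the set of triangulations of $\Sigma$ to an $L^1$ space such that, for all $T$ and $T'$,
\[
 C^{-1}\norm{\Psi(T)-\Psi(T')}\le d(T,T')\le C\log n\,\norm{\Psi(T)-\Psi(T')}.
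\]
\end{introthm}

Thus, up to a factor $O(\log n)$, the distance between two triangulations is the measure of a set of walls that separate them. There is no threshold and no additive error.

\subsection{A distance formula}

The same method gives a closed formula. A \emph{spine} of a triangulation $T_0$ is a subgraph $G\subset T_0$ that contains every marked point and cuts $\Sigma$ into polygons. Each polygon is required to have exactly one side outside $G$, and that side must be a boundary arc. One obtains a spine by collapsing triangles from the boundary. Give the edges of $G$ any positive integer lengths, for instance all equal to $1$, and subdivide them into unit edges. The universal cover of $G$ is then a tree $X$.

The three vertices of a lifted triangle span a tripod in $X$. We say that the triangle \emph{straddles} a segment $I\subset X$ if $I$ lies on the geodesic between two of its vertices and the center of the tripod is interior to $I$. Given a second triangulation $T$, each segment is straddled by either none or exactly two of the lifted triangles of $T$ and $T_0$, counted with multiplicity. Let $\delta(I)$ be the distance between the two centers, or $0$ if there are none. Set
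\[
 V(T)=\sum_I\frac{\delta(I)}{|I|^3}.
\]
The sum is over unoriented segments modulo $\Gamma$. It is therefore a finite sum over the distinct subwords of the arcs of $T$.

\begin{introthm}\label{Thm:Formula}
For every $\Sigma$, every spine of $T_0$ with any edge lengths, and every $T$,
\[
 \tfrac12V(T)\le d(T_0,T)\le C\log n\,\Big(V(T)+\norm{[T]-[T_0]}\Big),
\]
where $C$ is universal. In this statement, $\log n$ cannot be replaced by any function that is $o(\log n)$.
\end{introthm}

The term $\norm{[T]-[T_0]}$ is at most $2n$, so it disappears under iteration.

\begin{introcor}\label{Cor:Volume}
Let $\phi$ be a homeomorphism that fixes $\partial\Sigma$ pointwise and whose mapping torus $M_\phi$ has finite-volume hyperbolic interior. Then
\[
 \frac{v_3}{2}\limsup_{k\to\infty}\frac{V(\phi^kT_0)}k\le\vol(M_\phi)\le C\log n\,\liminf_{k\to\infty}\frac{V(\phi^kT_0)}k .
\]
\end{introcor}

\subsection{Remarks and references}

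For a fixed surface, the mapping class group embeds quasi-isometrically in a finite product of hyperbolic spaces \cite{BBF15} and in a finite product of trees \cite{Hum12}, hence in $L^1$. It is also quasi-isometric to a CAT(0) cube complex \cite{Pet21}. These are the closest predecessors of Theorem~\ref{Thm:Embed}, and we know of no published estimate of their distortion in terms of the genus. Brock \cite{Bro03} estimated the volume of a mapping torus by translation length in the pants graph, and De Capua \cite{DC16} gave a version in terms of train tracks. The constants in both depend on the surface.

Our proofs do not use subsurface projections, but they borrow several tools from elsewhere. Counting subwords in bounded cohomology goes back to Brooks \cite{Bro81}, and the reduction to collinear simplices is due to Bucher and Monod \cite{BM17}. We triangulate segments by the randomized search trees of Seidel and Aragon \cite{SA96} and by Mehlhorn's bisection rule \cite{Meh75}. The lower bound in Theorem~\ref{Thm:Formula} is a relative of Wilber's alternation bound \cite{Wil89}. Selecting the least label in a window is the winnowing of \cite{SWA03}, and the multiscale form of $\Psi$ is in the spirit of the embedding of Cormode and Muthukrishnan \cite{CM07} for strings.

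The results have three limitations. They concern $d$ and not the flip distance itself; a Dehn twist has translation length zero for $d$. They do not cover closed surfaces. Finally, we do not know whether the logarithm in Theorem~\ref{Thm:Embed} is necessary. On the set of triangulations whose arcs have length at most $\ell\ge16$ in $X$, the proof allows $\log n$ to be replaced by $\log\log\ell$, for every genus.

\section{Filling from a matching}

\subsection{Preliminaries}

Throughout, $C$ is a universal constant whose value may change from line to line. Fix $T_0$, $G$ and $X$ as above. The group $\Gamma$ acts freely on $X$. We write $[x,y]$ for a geodesic in $X$ and $|xy|$ for its length.

From now on a simplex may have any vertices of $X$ as its vertices. This does not change $d$, since the vertex set of $X$ retracts equivariantly onto $P$. We use the same symbol for a finite chain in $X$ and for its image modulo $\Gamma$. If $z$ is a $2$--cycle already in $X$, then coning from a vertex gives
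\begin{equation}\label{Eq:Cone}
 \Fill(z)\le\norm z .
\end{equation}

A \emph{hinge} is a triangle $t=(x,m,y)$ whose \emph{center} $m$ is interior to $[x,y]$. Its \emph{mirror} is $\bar t=(y,m,x)$, which equals $-t$ as a chain. A hinge that straddles an oriented segment $I$ does so \emph{positively} if $I$ points from $x$ to $y$, and \emph{negatively} otherwise.

For a triangle $\sigma=(p,q,r)$ whose tripod has center $m$, let
\[
 \alpha(\sigma)=(q,m,p)+(r,m,q)+(p,m,r)=\sigma-\partial(m,p,q,r).
\]
Each non-zero term is a hinge. Applying $\alpha$ to the lifted triangles of $T$ gives the \emph{hinges of $T$}. A triangle straddles $I$ exactly when one of its hinges does, and that hinge is unique.

\begin{lemma}\label{Lem:Planar}
Let $I$ be an oriented segment.
\begin{enumerate}
\item[(a)] At most one hinge of $T$ straddles $I$ positively, and at most one negatively.
\item[(b)] Among the hinges of $T$ and the mirrors of the hinges of $T_0$, either none straddles $I$, or exactly two do, with opposite signs.
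\end{enumerate}
\end{lemma}

\begin{proof}
The set $P$ is cyclically ordered, and the lifted arcs of a triangulation are non-crossing chords. Let $A$ and $Z$ be the sets of points of $P$ whose nearest point on $I$ is its initial and its terminal vertex, respectively. Each is one side of an edge of a non-crossing spanning tree, so $A$ and $Z$ are disjoint cyclic intervals. They leave two gaps, which may be empty.

A triangle straddles $I$ if and only if it has one vertex in $A$, one in $Z$ and one in a gap. The gap determines the sign. Two distinct triangles that each have a vertex in the same three disjoint intervals would cross. This proves (a).

The signed number of straddling triangles is, up to sign, the signed number of edges from $A$ to $Z$ in the lift of $\partial[T]$. Hence it does not depend on $T$. Suppose $I$ lies on the geodesic joining the ends of a lifted boundary arc. Then one gap is empty, so each of $T$ and $T_0$ has at most one straddling triangle, and (b) follows. Otherwise $T_0$ has none, because by the definition of a spine the geodesic of each arc of $T_0$ lies on that of a boundary arc. The signed number for $T$ is then zero, and (b) follows from (a).
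\end{proof}

If $t$ and $\bar t$ are both hinges of $T$, we discard both. This does not affect Lemma~\ref{Lem:Planar}. Let $H(T)$ be the set of hinges that remain. It has at most $3n$ orbits, and their sum is $\alpha[T]$.

Call a tetrahedron $(p,u,v,q)$ \emph{collinear} if its vertices lie in this order on a geodesic.

\begin{lemma}\label{Lem:Collinear}
For every $c\in\Ch_3$ there is a combination $c'$ of collinear tetrahedra with $\partial c'=\alpha(\partial c)$ and $\norm{c'}\le4\norm c$.
\end{lemma}

\begin{proof}
Name the vertices of a tetrahedron $\tau$ as $p_1,p_2,q_1,q_2$ in such a way that the two faces containing $p_1p_2$ have a common center $u$, the other two have a common center $v$, and each $[p_i,q_j]$ passes through $u$ and then $v$. Then $\alpha(\partial\tau)$ is the difference of the cones from $u$ and from $v$ over the quadrilateral $p_1q_1p_2q_2$. This is the boundary of a signed sum of the four tetrahedra $(p_i,u,v,q_j)$.
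\end{proof}

We also need a standard way to triangulate polygons. Suppose an interval of integers is given a second linear order, for which we use the words \emph{precedes} and \emph{first}. Set $\Delta[i,j]=0$ if $j\le i+1$. Otherwise let $b$ be the first of $i+1,\dots,j-1$, and set
\[
 \Delta[i,j]=(i,b,j)+\Delta[i,b]+\Delta[b,j].
\]
Then $\partial\Delta[i,j]=\sum_{k=i}^{j-1}(k,k+1)-(i,j)$. Each $b$ with $i<b<j$ is the \emph{middle} of exactly one triangle $(a,b,c)$. Here $a$ is the nearest index to the left of $b$ that precedes $b$ or equals $i$, and $c$ is defined likewise on the right. Call $b$ an \emph{ancestor} of $k$ if $b$ is the first of the indices from $b$ to $k$ inclusive.

\begin{lemma}\label{Lem:Ancestor}
\begin{enumerate}
\item[(a)] If $(a,b,c)$ is a triangle of $\Delta[i,j]$ and $a\le k<c$, then $b$ is an ancestor of $k$ or of $k+1$.
\item[(b)] For $i\le k\le j$, the norm of the cycle $(i,k,j)+\Delta[i,k]+\Delta[k,j]-\Delta[i,j]$ is at most twice the number of ancestors of $k$ in $[i,j]$.
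\end{enumerate}
\end{lemma}

\begin{proof}
For (a), one of $k$ and $k+1$ lies strictly between $a$ and $c$. For (b), if $b$ is not an ancestor of $k$, then the triangle with middle $b$ is the same before and after splitting at $k$.
\end{proof}

\subsection{Matchings}

Fix $T$ and $T'$. Let $H$ be the disjoint union of $H(T)$ and the set of mirrors of $H(T')$. The orbits in $H$ add up to the cycle $z=\alpha([T]-[T'])$. A hinge in $H(T)\cap H(T')$ gives two members $t$ and $\bar t$ of $H$, which we call \emph{common}. At most $3\norm{[T]-[T']}$ orbits of members are not common.

For $x\ne y$ let $h(x,y)=\lfloor\log_2(|xy|+1)\rfloor$. The \emph{height} of $t=(x,m,y)$ is
\[
 h(t)=\min\{h(x,m),h(m,y)\}.
\]
For a \emph{level} $1\le k\le h(t)$, let $I_k(t)$ be the subsegment of $[x,y]$ of radius $2^{k-1}$ about $m$, oriented towards $y$. Two members $t,t^*$ of $H$, both of height at least $k$, \emph{face each other at level $k$} if $t^*$ straddles $I_k(t)$ negatively and $t$ straddles $I_k(t^*)$ negatively. Informally, they cancel when viewed at scale $2^k$.

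A \emph{match} is a pair of members together with an interval of levels at which they face each other. It is \emph{trivial} if it joins a common member to its mirror along all their levels. A \emph{matching} is a $\Gamma$--invariant set of matches that uses each pair $(t,k)$ at most once. Its \emph{cost} is the number of orbits of non-trivial matches plus the number of orbits of unused pairs $(t,k)$ with $1\le k\le h(t)$.

Both upper bounds in the introduction will follow from the next theorem. The essential point is that a match has cost $1$ however long its interval is.

\begin{theorem}\label{Thm:Fill}
If $H$ has a matching of cost $N$, then
\[
 d(T,T')\le C\log n\,\big(N+\norm{[T]-[T']}\big).
\]
\end{theorem}

The proof occupies the rest of this section. Put $M=N+\norm{[T]-[T']}$. Since $d(T,T')\le\Fill(z)+\norm{[T]-[T']}$, it suffices to bound $\Fill(z)$, and we may assume $z\ne0$.

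\medskip\noindent\textbf{An order on the vertices.}
Order the vertices of $X$ by independent uniform random labels. Let $\theta(x,y)$ be the triangulation $\Delta$ of the sequence of vertices of $[x,y]$. It is alternating in $x$ and $y$. For a $2$--chain $c$ in $X$ put
\[
 \hat c=c+\theta(\partial c),\qquad \nu(c)=\Fill(\hat c).
\]
The chain $\hat c$ is a cycle, because its boundary is a $1$--cycle made of unit edges of a tree. If $c$ is a cycle, then $\hat c=c$, so $\nu(c)\le\norm c$ by \eqref{Eq:Cone}.

Suppose three fixed sets of at least $s$ vertices lie on a segment with at most $100s$ vertices. We call the random triangle $\sigma$ formed by their first vertices \emph{small}. For each set, the probability that at least $j$ vertices of the segment precede its first vertex is at most $(0.99)^j$. By Lemma~\ref{Lem:Ancestor}(b) and \eqref{Eq:Cone}, $\EE\,\nu(\sigma)^2\le C$. Hence, for any event $\mathcal E$,
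\begin{equation}\label{Eq:Small}
 \EE\big[\nu(\sigma)\mathbf 1_{\mathcal E}\big]\le C\sqrt{\Pr(\mathcal E)} .
\end{equation}

The \emph{staircase from $x$ towards $y$} is the sequence $x_0=x,x_1,\dots,x_{h(x,y)}$, where $x_k$ is the first vertex in the \emph{window} of vertices of $[x,y]$ whose distance from $x$ lies in $[2^{k-1},2^k)$. We will repeatedly use the following fact. If two windows of $s$ vertices lie on one segment and are offset by $\delta$, then their first vertices differ with probability at most $2\delta/s$.

\medskip\noindent\textbf{An order on the levels.}
For each orbit of members $t=(x,m,y)$ of $H$, place a \emph{mark} at each unused level and at both ends of each of its non-trivial matches. If $t$ is not common, also mark $h(x,m)$ and $h(m,y)$. There are at most $CM$ marks.

Consider the levels from $0$ up to the largest value of $h(x,y)$ over members of $H$. Give $k$ the weight $w_k=\sum_j2^{-|k-j|}$, where the sum is over all marks with multiplicity. The total weight is $W\le CM$. Give depth $0$ to a weighted median, depth $1$ to weighted medians of the two intervals that remain, and so on. Order the levels by depth, breaking ties arbitrarily.

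A level $k$ of depth $e$ satisfies $w_k\le2^{-e}W$, and its ancestors have distinct depths, all at most $e$. Call a level \emph{shallow} if its depth $e$ satisfies $2^e\le W/n$. We obtain:
\begin{equation}\label{Eq:Levels}
\parbox{0.83\textwidth}{There are at most $CM/n$ shallow levels. A level within distance $r$ of a mark has at most $\log_2n+r+1$ ancestors that are not shallow.}
\end{equation}
From here on, $\Delta$ refers to this deterministic order. For a sequence of vertices $u_k$, let $\Delta_u[i,j]$ be the chain obtained from $\Delta[i,j]$ by replacing each $k$ with $u_k$.

\medskip\noindent\textbf{Ladders.}
Let $\square(a,b,c,e)$ be the average of the two triangulations of the oriented quadrilateral $abce$. For $x\ne y$, let $h=h(x,y)$, let $x_k$ and $y_k$ be the staircases from the two ends of $[x,y]$, and put
\[
 D(x,y)=\Delta_x[0,h]-\Delta_y[0,h]+\square(x,x_h,y_h,y).
\]
Then $(x,y)+\partial D(x,y)$ is the path that climbs one staircase, crosses from $x_h$ to $y_h$, and descends the other. The expectations of $\theta(x,y)$ and of $\widehat{D(x,y)}$ are alternating and equivariant, so they define linear maps $\Ch_1\to\Ch_2$. Since $\partial z=0$,
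\begin{equation}\label{Eq:Sum}
 z=\sum_{t\in H/\Gamma}\EE\,\widehat{\big(t+D\partial t\big)}.
\end{equation}

For two sequences $u_k$ and $v_k$, let $Q_{ab}=\square(u_a,v_a,v_b,u_b)$. We call $Q_{k,k+1}$ a \emph{cell}. The \emph{prism}
\[
 \Pi_{abc}=(v_a,v_b,v_c)-(u_a,u_b,u_c)-Q_{ab}-Q_{bc}+Q_{ac}
\]
is a cycle of norm at most $8$. The \emph{ladder} between the two sequences is
\begin{equation}\label{Eq:Ladder}
 L(u,v;i,j)=\sum_{(a,b,c)\in\Delta[i,j]}\Pi_{abc}+\sum_{k=i}^{j-1}Q_{k,k+1}
 =\Delta_v[i,j]-\Delta_u[i,j]+Q_{ij}.
\end{equation}
For a hinge $t=(x,m,y)$, let $l_k$ and $r_k$ be the staircases from $m$ towards $x$ and towards $y$. Put
\[
 L(t)=L(l,r;0,h(t)),\qquad R(t)=t+D\partial t-L(t).
\]
Both change sign when $t$ is replaced by $\bar t$. The cells of $L(t)$ are made of small triangles.

\begin{lemma}\label{Lem:Top}
If $t\in H$ is not common, then $\EE\,\nu(R(t))\le C(M/n+\log n)$.
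\end{lemma}

\begin{proof}
By symmetry assume $|xm|\le|my|$. Let $f=h(x,m)$, $g=h(m,y)$ and $g'=h(x,y)$. Then $f\le g\le g'\le g+1$, and $f$ and $g$ are marked. Let $x_k$ and $y_k$ be the staircases of $[x,y]$. Up to a chain of bounded norm, $D\partial t$ equals
\[
 \Delta_x[0,f]-\Delta_l[0,f]+\Delta_r[0,g]-\Delta_y[0,g]-\Delta_x[0,g']+\Delta_y[0,g'].
\]
Split these chains at $f$ and at $g$ using Lemma~\ref{Lem:Ancestor}(b), and note that $\Delta[g,g']=0$. Comparing with \eqref{Eq:Ladder} gives
\[
 R(t)=L(x,r;f,g)+Y+U,
\]
where $Y$ is a sum of four splitting cycles and $\norm U\le C$. By \eqref{Eq:Levels}, $\nu(Y)\le C(M/n+\log n)$.

Take boundaries in this equation. The steps of the staircases below level $g$ cancel, and $\partial U$ is the sum of the two closed polygons
\[
 x_f\,l_f\,r_f\qquad\text{and}\qquad x_g\,r_g\,y_g\,y_{g'}\,x_{g'} .
\]
These bound one small triangle and three small triangles, respectively. So $U$ is a cycle of bounded norm plus four small triangles, and $\EE\,\nu(U)\le C$.

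Finally, the windows that define $x_k$ and $r_k$ are offset by $|xm|<2^{f+1}$, so $\Pr(x_k\ne r_k)\le C2^{f-k}$. A prism or cell vanishes when the two sequences agree at all of its indices. Hence a prism $\Pi_{abc}$ of $L(x,r;f,g)$ has expected norm at most $C2^{f-a}$. By Lemma~\ref{Lem:Ancestor}(a) and \eqref{Eq:Levels}, the prisms together contribute at most
\[
 CM/n+C\sum_{a\ge f}2^{f-a}(\log n+a-f+1)\le C(M/n+\log n).
\]
By \eqref{Eq:Small}, the cells contribute at most $C\sum_{k\ge f}2^{(f-k)/2}\le C$.
\end{proof}

\begin{lemma}\label{Lem:Cancel}
$\Fill\big(\sum_{t\in H/\Gamma}\EE\,\widehat{L(t)}\big)\le CM\log n$.
\end{lemma}

\begin{proof}
The two ladders of a trivial match cancel, so we ignore them. There are at most $6n$ orbits of ladders. By \eqref{Eq:Levels}, the prisms with shallow middle therefore contribute at most $CM$ in total, and we ignore these as well.

Consider a non-trivial match of $t$ and $t^*$ along $[i,j]$. Call the step $(k,k+1)$ of either ladder \emph{inner} if $i\le k\le j-2$. The centers of $t$ and $t^*$ are less than $2^{i-1}$ apart. Their windows of level at most $j-1$ lie in $I_j(t)\cup I_j(t^*)$, a segment contained in both hinges. So
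\[
 \Pr\big[(l^*_k,r^*_k)\ne(r_k,l_k)\big]\le C2^{i-k}\qquad(i\le k\le j-1).
\]
The triangles $(a,b,c)$ with $i\le a<c\le j-1$ are the same in $\Delta[0,h(t)]$ and in $\Delta[0,h(t^*)]$. The two prisms over such a triangle cancel except with probability $C2^{i-a}$. The two cells over an inner step $(k,k+1)$ cancel except with probability $C2^{i-k}$. Since $i$ is marked, the summation at the end of Lemma~\ref{Lem:Top} bounds all these terms by $C\log n$ per match.

If a step $(k,k+1)$ of $L(t)$ is not inner, then $k+1$ carries a mark placed for $t$. So there are at most $CM$ orbits of such steps. Every remaining cell or prism spans one of them, because consecutive inner steps belong to the same match. Each such step accounts for one cell and, by Lemma~\ref{Lem:Ancestor}(a) and \eqref{Eq:Levels}, for at most $C\log n$ prisms.
\end{proof}

In \eqref{Eq:Sum}, write $t+D\partial t=L(t)+R(t)$. The terms $R(t)$ of the common members cancel, and at most $\min\{6n,3M\}$ orbits are not common. Lemmas~\ref{Lem:Top} and~\ref{Lem:Cancel} give $\Fill(z)\le CM\log n$, which proves Theorem~\ref{Thm:Fill}. \qed

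If all arcs have length at most $\ell$, we may instead give all levels equal weight and declare none to be shallow. Every level then has $O(\log\log\ell)$ ancestors. This gives the variant mentioned in the introduction.

\section{The embedding}

We now construct $\Psi$. It must record enough about each triangulation separately that two records can be turned into a matching. It must also forget enough that one tetrahedron changes the record by a bounded amount.

Keep the random labels on $X$. The \emph{word} of a hinge $t$ consists of the \emph{letters}
\[
 (k;\,l_k,r_k,l_{k+1},r_{k+1}),\qquad k=1,\dots,h(t)-1,
\]
in this order, followed by the \emph{final letter} $t$. We call $k$ the level of the letter. The \emph{mirror} of a letter exchanges $l$ and $r$, or replaces $t$ by $\bar t$. Thus the word of $\bar t$ is the letter-by-letter mirror of the word of $t$.

A sequence of letters \emph{occurs in $T$} if it is a subword of the word of a hinge in $H(T)$. A hinge whose word contains the letter above straddles $[l_k,r_k]$ and $[l_{k+1},r_{k+1}]$ positively. By Lemma~\ref{Lem:Planar}(a), a letter therefore occurs at most once in $T$. A letter that occurs in $T$ is \emph{shared} if its mirror also occurs in $T$, and \emph{lone} otherwise. Final letters are lone. If two consecutive letters are shared, then their mirrors belong to a single hinge, again by Lemma~\ref{Lem:Planar}(a).

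A \emph{feature} of $T$ is a subword that ends at a lone letter and extends back to include the preceding lone letter. If there is no preceding lone letter, it extends back to the beginning of the word. A feature also records which of its letters are lone. Each letter lies in at most two features.

The shared letters of a feature form its \emph{body}. If the body is not empty, then its mirror is the body of another feature, called the \emph{twin}. Let $\cF(T)$ be the random set of features of $T$.

The group $\Gamma$ acts freely on the countable set of all possible features. Take the product of counting measure on this set with the law of the labels, and pass to the quotient by $\Gamma$. This gives a measure $\mu$, and $\mu(\cF(T))$ is the expected number of features per fundamental domain, which is finite. Define
\[
 \Psi(T)=\big([T],\,\mathbf 1_{\cF(T)}\big)\in\ell^1\oplus L^1(\mu).
\]
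Then
\[
 \norm{\Psi(T)-\Psi(T')}=\norm{[T]-[T']}+\Lambda,
 \qquad\text{where}\qquad
 \Lambda=\mu\big(\cF(T)\,\triangle\,\cF(T')\big).
\]

Clearly $\norm{[T]-[T']}\le4d(T,T')$. Hence Theorem~\ref{Thm:Embed} follows from Theorem~\ref{Thm:Fill} and the next two propositions. In their proofs we use the invariance of the law of the labels in the usual way: the expected number of pairs in an equivariant relation, per fundamental domain, may be counted from either side.

\begin{proposition}\label{Prop:Lipschitz}
$\Lambda\le C\,d(T,T')$.
\end{proposition}

\begin{proof}
For a non-empty sequence $w$ of letters and a hinge $t$, let
\[
 \epsilon_w(t)=\mathbf 1[\,w\text{ is a subword of the word of }t\,]-\mathbf 1[\,w\text{ is a subword of the word of }\bar t\,].
\]
This is alternating, so it extends linearly to chains of hinges. Write $\epsilon_w(T)$ for its sum over $H(T)$. For a letter $w$ that occurs in $T$, the value $\epsilon_w(T)$ is $1$ if $w$ is lone and $0$ if it is shared. For a feature it is $1$.

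Let $f\in\cF(T)$. Suppose $\epsilon_w(T')=\epsilon_w(T)$ when $w=f$ and when $w$ is any letter of $f$. Then $f$ occurs in $T'$ with the same lone letters, so $f\in\cF(T')$. Let $\cG$ be the set of features and letters of $T$. It follows that $\mu(\cF(T)\setminus\cF(T'))$ is at most twice the expected sum, per fundamental domain, of $|\epsilon_w(T)-\epsilon_w(T')|$ over $w\in\cG$. By Lemma~\ref{Lem:Collinear} and the symmetry between $T$ and $T'$, it suffices to prove that
\begin{equation}\label{Eq:Tet}
 \EE\sum_{w\in\cG}|\epsilon_w(\partial\tau)|\le C
\end{equation}
for every non-degenerate collinear tetrahedron $\tau=(p,u,v,q)$.

We have $\partial\tau=t_4-t_3+t_2-t_1$, where
\[
 t_1=(p,u,v),\qquad t_2=(p,u,q),\qquad t_3=(p,v,q),\qquad t_4=(u,v,q).
\]
Let $k_0=h(u,v)$. The non-final letters of $t_1$ are exactly the letters of $t_2$ of level less than $k_0$, and the same holds for $t_4$ and $t_3$. Call a letter of one of the four words \emph{loose} if it is final, or has level $k_0$, or has a higher level and belongs to only one of $t_2$ and $t_3$.

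A subword without loose letters lies entirely below level $k_0$ or entirely above it. In the first case its occurrences cancel between $t_1$ and $t_2$ and between $t_3$ and $t_4$. In the second they cancel between $t_2$ and $t_3$. So $\epsilon_w(\partial\tau)=0$ unless $w$ or its mirror contains a loose letter. Each letter lies in at most three members of $\cG$, and $|\epsilon_w(\partial\tau)|\le4$. It remains to bound the expected number of loose letters.

The windows of $t_2$ and $t_3$ are offset by $|uv|<2^{k_0+1}$. If both words have a letter of level $k>k_0$, then these letters differ with probability at most $C2^{k_0-k}$. If either hinge has height at least $k_0+2$, then the two heights differ by at most $1$. So at most one level above $k_0$ occurs in only one of the two words. The expected number of loose letters is therefore bounded, and \eqref{Eq:Tet} follows.
\end{proof}

\begin{proposition}\label{Prop:Round}
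There is a matching of $H$ of cost at most $C\big(\Lambda+\norm{[T]-[T']}\big)$.
\end{proposition}

\begin{proof}
Call a feature of $T$ or $T'$ \emph{good} if it and its twin, when there is one, are features of both triangulations. Call it \emph{bad} otherwise. The good features of $T$ and of $T'$ coincide, and the bad features have total measure at most $2\Lambda$.

Every letter is \emph{owned} by exactly one feature: the one that it ends, or in whose body it lies. Color a letter \emph{green} if its owner is good, and \emph{red} if it lies in the body of a bad feature. The last letter of a bad feature is left uncolored. The members of $H$ that come from $T'$ inherit the colors of their mirrors.

Suppose the letter of level $k$ of $t\in H$ is colored. Then its mirror is a letter of the same color of some $t^*\in H$. This \emph{partner} comes from the same triangulation if the color is red, and from the other if it is green. The two hinges face each other at levels $k$ and $k+1$. Indeed, $[l_k,r_k]$ lies on both and contains $I_k(t)$ and $I_k(t^*)$, and the distance from $l_k$ to each center lies in $[2^{k-1},2^k)$; the same holds at level $k+1$. By Lemma~\ref{Lem:Planar}(a), the partner is determined by $t$, $k$ and the color. In particular it does not depend on the labels.

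For $1\le k<h(t)$, let $\xi_k(t)$ and $\eta_k(t)$ be the probabilities that this letter is red and green, respectively. Red partners have the same $\xi_k$, and green partners have the same $\eta_k$. A bad feature accounts for at most three changes of color along its word and for one uncolored letter. Hence
\begin{equation}\label{Eq:Variation}
 \sum_{t\in H/\Gamma}\Big(\max_k(1-\eta_k)+\sum_k(1-\xi_k-\eta_k)+\sum_k\big(|\xi_{k+1}-\xi_k|+|\eta_{k+1}-\eta_k|\big)\Big)\le C\Lambda .
\end{equation}
Here $k$ runs over the values for which the terms are defined, and an empty maximum is $0$.

We now round. Choose $s$ uniformly in $(0,1)$. Declare $(t,k)$ red if $\xi_k(t)>s$, and green if $\eta_k(t)>1-s$. It cannot be both. Consecutive levels of the same color have the same partner, since both partners come from one triangulation and face $t$ at the higher level. So the maximal intervals of one color form a matching. Make one change to it: if $t$ is common and all its levels below $h(t)$ are green, then its partner is its mirror, and we use the trivial match.

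Apart from this case, the cost due to $t$ is at most $2$, plus its number of color changes, plus its number of uncolored levels below $h(t)$. A common member fails to be entirely green with probability $\max_k(1-\eta_k)$. By \eqref{Eq:Variation}, the average of the cost over $s$ is at most $C(\Lambda+\norm{[T]-[T']})$. Some value of $s$ gives the required matching.
\end{proof}

This completes the proof of Theorem~\ref{Thm:Embed}.

\section{The distance formula}

In this section $T'=T_0$. We first prove the two inequalities of Theorem~\ref{Thm:Formula}.

\begin{proposition}
$V(T)\le2\,d(T_0,T)$.
\end{proposition}

\begin{proof}
Choose a lift and an orientation for each segment $I$ modulo $\Gamma$. Let $e$ be an edge of $I$ that contains neither end of $I$. Divide the vertices of $X$ into four classes $A,B_-,B_+,Z$ according to their nearest point on $I$: the initial vertex, an interior vertex before $e$, an interior vertex after $e$, or the terminal vertex. This defines a simplicial map to a tetrahedron with vertices $A,B_-,B_+,Z$. For a $2$--chain, let $\omega_{I,e}$ be the coefficient of $(A,B_-,Z)$ in its image. We evaluate $\omega_{I,e}$ on an element of $\Ch_2$ by summing over all lifts; only finitely many contribute.

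The function $\omega_{I,e}$ counts, with signs, the triangles that straddle $I$ with center before $e$. By Lemma~\ref{Lem:Planar}(b), its value on $[T]-[T_0]$ is $\pm1$ if $e$ separates the two centers, and $0$ otherwise. Therefore
\[
 V(T)=\sum_{I,e}\frac{\big|\omega_{I,e}([T]-[T_0])\big|}{|I|^3}.
\]
For a tetrahedron $\tau$ in $X$, the value $\omega_{I,e}(\partial\tau)$ is $\pm1$ if the vertices of $\tau$ lie in four different classes, and $0$ otherwise. In the notation of Lemma~\ref{Lem:Collinear}, the first case requires that $I$ lie on one of the four geodesics $[p_i,q_j]$, that $u$ and $v$ be interior to $I$, and that $e\subset[u,v]$. With $\delta=|uv|>0$, the total weight of such pairs $(I,e)$ is at most
\[
 4\sum_{a,b\ge1}\frac{\delta}{(\delta+a+b)^3}\le2 .
\]
Summing over the tetrahedra of a filling proves the proposition.
\end{proof}

\begin{proposition}
There is a matching of $H$ of cost at most $C\big(V(T)+\norm{[T]-[T_0]}\big)$.
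\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Planar}(b), a member of $H$ faces at most one other at each level. Match every pair along the maximal intervals on which they face each other. The common members are then matched trivially. Call $(t,k)$ \emph{quiet} if $t$ faces the same member at levels $k-1$, $k$ and $k+1$. The cost is at most the number of orbits of pairs $(t,k)$ such that $t$ is not common and $(t,k)$ is not quiet.

Each $t$ has at most five levels outside the range $2\le k\le h(t)-4$. For $k$ in this range, consider the $4^{k+2}$ segments $I$ along $t$ that extend by more than $2^{k+2}$ and at most $2^{k+3}$ on each side of its center. If one of them has $\delta(I)<2^{k-2}$, then the other member that straddles $I$ faces $t$ at all three levels, and $(t,k)$ is quiet. Otherwise these segments have total weight
\[
 \sum_I\frac{\delta(I)}{|I|^3}\ge4^{k+2}\,\frac{2^{k-2}}{2^{3(k+4)}}=2^{-10}.
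\]
A segment arises in this way from at most two pairs $(t,k)$. So the cost is at most $2^{11}V(T)+15\norm{[T]-[T_0]}$.
\end{proof}

Together with Theorem~\ref{Thm:Fill}, this gives the upper bound in Theorem~\ref{Thm:Formula}.

\subsection{Mapping tori}

Corollary~\ref{Cor:Volume} follows from the two inequalities just proved and the next statement.

\begin{proposition}\label{Prop:Torus}
Suppose $\chi(\Sigma)<0$ and $\phi$ fixes $\partial\Sigma$ pointwise. Then $v_3\lim_k d(T,\phi^kT)/k$ is the total volume of the hyperbolic pieces of $M_\phi$.
\end{proposition}

\begin{proof}
We use the following theorem of Bertolotti and Frigerio \cite{BF22}. Let $\psi$ be an orientation-preserving homeomorphism of a closed oriented manifold, and let $\zeta$ be a real singular fundamental cycle. Then the singular filling norm of $\psi^k\zeta-\zeta$, divided by $k$, converges to the simplicial volume of the mapping torus of $\psi$.

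Apply this to the double of $\Sigma$, with $\psi$ equal to $\phi$ on one half and the identity on the other. Let $\zeta$ be the double of a singular chain $c$ that represents $T$. Then $\psi^k\zeta-\zeta=\phi^kc-c$. Its filling norm in the double equals its filling norm in $\Sigma$, since the double retracts onto $\Sigma$.

Because $\Sigma$ is aspherical, its singular complex and $\Ch_*$ are chain homotopy equivalent through maps that do not increase norms and homotopies that are bounded in each degree. So this filling norm differs from $d(T,\phi^kT)$ by an amount bounded independently of $k$. Finally, the mapping torus of $\psi$ is obtained by gluing $M_\phi$ to $\Sigma\times S^1$ along incompressible tori. Its simplicial volume is the total volume of its hyperbolic pieces divided by $v_3$ \cite{Gro82,Som81}.
\end{proof}

\subsection{The logarithm in the formula}

It remains to prove the last assertion of Theorem~\ref{Thm:Formula}.

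\begin{proposition}
For infinitely many $n$ there are $\Sigma$, $T_0$, $T$ and a spine with edge lengths such that $V(T)\le Cn$ and $d(T_0,T)\ge C^{-1}n\log n$.
\end{proposition}

\begin{proof}
Start with the one-holed torus with one marked point, spine $\{a,b\}$ and boundary arc $aba^{-1}b^{-1}$. Let $S$ be the triangulation with interior arcs $a,b,ab,ba$. The automorphism $a\mapsto ab$, $b\mapsto bab$ fixes the boundary word and is induced by a homeomorphism $\phi$ with hyperbolic mapping torus. By Proposition~\ref{Prop:Torus} and subadditivity, $d(S,\phi^kS)\ge k/C$. The interior arcs of $\phi^kS$ are positive words with at most $m=2\cdot3^k$ letters.

Let $\Sigma$ be the $m$--fold cyclic cover defined by $a,b\mapsto1\in\mathbb Z/m$. Let $T_0$ and $T$ be the lifts of $S$ and $\phi^kS$. Then $n=3m$. Pushing a filling down to the torus shows that
\[
 d(T_0,T)\ge m\,d(S,\phi^kS)\ge C^{-1}n\log n .
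\]

For $0\le i<m$, give the two edges of the lifted spine from vertex $i$ to vertex $i+1$ the length $K^i$, where $K$ is a large integer. Group the segments $I$ according to the shortest path $e_1\cdots e_r$ of unsubdivided edges that contains them. Centers of triangles are vertices of the unsubdivided spine, so $\delta=\delta(I)$ is constant on each group. Suppose $\delta>0$, and let $\rho\ge\delta$ be the length of $e_2\cdots e_{r-1}$. The group contributes at most
\[
 \sum_{s=1}^{|e_1|}\sum_{s'\ge1}\frac{\delta}{(\rho+s+s')^3}\le\frac{\delta}{2\rho}\min\Big\{1,\frac{|e_1|}{\rho}\Big\}\le\frac12 .
\]

There are $O(n)$ groups along boundary arcs. For every other group with $\delta>0$, we may orient the path so that it is positive, and then $r\le m$. If $|e_1|<K^{m-1}$, then $|e_1|/\rho\le1/K$. If $|e_1|=K^{m-1}$, then $e_2,\dots,e_{r-1}$ have lengths $1,K,\dots,K^{r-3}$. In that case $\delta/\rho\le2/K$, unless one of the two centers is the common vertex of $e_{r-1}$ and $e_r$. Each hinge determines at most one path of this last kind, so there are $O(n)$ of them.

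The number of groups with $\delta>0$ does not depend on $K$. Taking $K$ large therefore gives $V(T)\le Cn$.
\end{proof}

\end{document}
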